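\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\title{Sums of five almost equal squares of primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumchev and Li proved that, for fixed $\theta>8/9$, every large integer $n\equiv5\pmod{24}$ is a sum $p_1^2+\dots+p_5^2$ of squares of primes with $|p_j-(n/5)^{1/2}|\le n^{\theta/2}$. We give a short proof that uses no sieve, no enlarged major arcs and no numerical computation. It works for all $\theta>5/6$ and yields an asymptotic formula. The main step is an elementary bound, in the manner of Bourgain, for the measure of the set on which the generating function is large.
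\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In 1938, Hua \cite{Hua38} showed that every large integer $n\equiv5\pmod{24}$ is a sum of five squares of primes. One may ask how close to one another the primes can be taken, that is, for which $H=o(n^{1/2})$ one can solve
\begin{equation}\label{eq1.1}
  \begin{cases}
    n=p_1^2+\dots+p_5^2,\\
    \big|p_j-(n/5)^{1/2}\big|\le H \qquad (j=1,\dots,5).
  \end{cases}
\end{equation}
Assuming the Generalized Riemann Hypothesis, Liu and Zhan \cite{LiZh96} obtained $H=n^{\theta/2}$ for any $\theta>9/10$. The first unconditional result with some $\theta<1$ is due to Bauer \cite{Baue97}. After several improvements, Liu, L\"u and Zhan \cite{LiLvZh06} reached $\theta>9/10$ unconditionally, and Kumchev and Li \cite[Theorem~1]{KuLi12} then reached $\theta>8/9$, that is, $H=n^{4/9+\eps}$. Shorter intervals have since been treated by Wei and Wooley \cite{WeWo15}, Kumchev and Liu \cite{KuLiu17}, Matom\"aki and Shao \cite{MaSh21}, Salmensuu \cite{Salm20} and Zhang \cite{Zhan22}, but only for seven or more squares. For five squares, we know of no improvement on the theorem of Kumchev and Li, and of no other proof of it.

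This note proves that theorem by a much shorter route. As $5/12<4/9$, it is contained in the following statement.

\begin{thm}\label{thm1}
Fix $\eps>0$. Then \eqref{eq1.1} is soluble with $H=n^{5/12+\eps}$ for every sufficiently large $n\equiv5\pmod{24}$.
\end{thm}

We deduce Theorem \ref{thm1} from an asymptotic formula. Its main term involves the singular series
\[
  \mathfrak S(n)=\sum_{q=1}^\infty A(n;q),\qquad
  A(n;q)=\phi(q)^{-5}\sum_{\substack{1\le a\le q\\(a,q)=1}}S(q,a)^5\e(-an/q),\qquad
  S(q,a)=\sum_{\substack{1\le h\le q\\(h,q)=1}}\e(ah^2/q).
\]

\begin{thm}\label{thm2}
Fix $\theta$ with $5/6<\theta<1$, and fix $A>0$. For a large integer $n$, put $x=(n/5)^{1/2}$, $H=x^\theta$ and $\mathcal I=(x-H,x+H]$. Then
\[
  \sum_{\substack{p_1^2+\dots+p_5^2=n\\ p_j\in\mathcal I}}(\log p_1)\cdots(\log p_5)
  =\frac{115}{24}\,\mathfrak S(n)\frac{H^4}{x}+O\Big(\frac{H^4}{x(\log x)^A}\Big).
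\]
\end{thm}

In \cite{KuLi12}, the minor arcs are estimated by a supremum times a mean value of fourth-moment strength, so the supremum has to save the power $x/H$ over the trivial bound. This accounts for most of the work there: the construction of three weights by Harman's sieve, a numerical integration, and major arcs with moduli up to a power of $x$, which call for mean value theorems for Dirichlet polynomials. We show that it is enough to save a power of $\log x$. The circle method can then be applied in its classical form. The only deep result that we quote is the Siegel--Walfisz theorem for intervals of length $x^{2/3}$ (Lemma \ref{lem4.1}), which rests on zero-density estimates of the kind also used in \cite{KuLi12}.

The reduction to a logarithmic saving comes from Lemma \ref{lem3.2}, a short-interval version of the large values argument in Bourgain's restriction theorem for the squares \cite[\S4]{Bour89}. Its proof also uses a Fourier expansion like the one in Br\"udern's pruning lemma \cite{Brud88}. Salmensuu \cite{Salm20} applied Bourgain's method to almost equal summands, and Zhang \cite{Zhan22} used a related duality argument; for squares, both work above the sixth moment. Our observation is that the method reaches the fifth moment, because for $\theta>5/6$ the values too small for it are covered by the fourth moment. The same division into small and large values appears in recent work of K.~Li and F.~Zhao \cite{LiZhao26} on squares of Piatetski-Shapiro primes. The other lemmas below are known or standard. In particular, logarithmic savings like that of Lemma \ref{lem4.3} hold for all $\theta>2/3$ by \cite[Theorem~1.1]{MaSh21}; we include a direct proof, which is short in our range.

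\begin{notation}
The letter $p$ always denotes a prime, and $\Lambda,\mu,\phi,\tau$ are the usual arithmetic functions. We write $\e(t)=\exp(2\pi\mathrm it)$, $\mathbb T=\mathbb R/\mathbb Z$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. The condition $u\sim U$ means $U\le u<2U$. The letter $c$ stands for an absolute constant whose value may change from line to line, and $\eps$ for an arbitrarily small positive number. Implied constants may depend on $\eps$ and on the fixed parameters $\theta,A,B$.
\end{notation}

\section{Outline of the method}\label{sec2}

Let $\theta,x,H,\mathcal I$ be as in Theorem \ref{thm2}. With a constant $B\ge1$ to be chosen below, put
\[
  N=xH,\qquad L=\log x,\qquad P=L^B,\qquad
  f(\alpha)=\sum_{p\in\mathcal I}(\log p)\e(\alpha p^2).
\]
The sum in Theorem \ref{thm2} equals $\int_{\mathbb T}f(\alpha)^5\e(-\alpha n)\,d\alpha$. Let $\mathfrak M\subset\mathbb T$ be the union of the disjoint arcs
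\[
  |\alpha-a/q|\le P/N\qquad(1\le a\le q\le P,\ (a,q)=1),
\]
and let $\mathfrak m=\mathbb T\setminus\mathfrak M$.

We need three estimates. In Section \ref{sec3} we prove that if $|f|\le\Delta H$ throughout $\mathfrak m$, then
\begin{equation}\label{eq2.1}
  \int_{\mathfrak m}|f(\alpha)|^5\,d\alpha\ll\Delta^{1/2}H^4x^{-1}L^c+x^{1/4+\eps}H^{5/2}.
\end{equation}
In Section \ref{sec4} we show that
\begin{equation}\label{eq2.2}
  \sup_{\alpha\in\mathfrak m}|f(\alpha)|\ll HP^{-1/16}L^4,
\end{equation}
and in Section \ref{sec5} that
\begin{equation}\label{eq2.3}
  \int_{\mathfrak M}f(\alpha)^5\e(-\alpha n)\,d\alpha
  =\Big(\frac{115}{24}\,\mathfrak S(n)+O\big(P^{-1/3}\big)\Big)\frac{H^4}{x}.
\end{equation}
The last term of \eqref{eq2.1} is smaller than $H^4/x$ by a power of $x$, since $\theta>5/6$. Hence \eqref{eq2.1} and \eqref{eq2.2} show that the minor arcs contribute $O(H^4x^{-1}P^{-1/32}L^c)$. Theorem \ref{thm2} follows on taking $B=32(A+c)$.

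\section{Proof of Theorem \ref{thm2}: The minor arcs}\label{sec3}

We begin with a standard bound for quadratic Weyl sums (compare \cite[Theorem~4.1]{Vaug97}), which is used again in Section \ref{sec4}.

\begin{lemma}\label{lem3.1}
Let $X\ge2$ and $Y\ge1$, and let $\mathcal J\subset[X,4X]$ be an interval of length at most $2Y$. For every real $\gamma$ there are integers $b$ and $r$, with $1\le r\le32X$, such that
\[
  \sum_{m\in\mathcal J}\e(\gamma m^2)\ll\frac{Yr^{-1/2}}{1+XY|\gamma-b/r|}+X^{1/2}\log X.
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\gamma=b/r+\beta$ with $(b,r)=1$, $r\le32X$ and $|\beta|\le(32rX)^{-1}$. We have
\[
  \e(bm^2/r)=\sum_{-r/2<h\le r/2}g_h\,\e(hm/r),\qquad
  g_h=\frac1r\sum_{k=1}^r\e\Big(\frac{bk^2-hk}{r}\Big)\ll r^{-1/2},
\]
by the usual bound for Gauss sums. The Kusmin--Landau inequality \cite[Theorem~2.1]{GrKo91} states that $\sum_{m\in\mathcal J}\e(F(m))\ll\rho^{-1}$ if $F'$ is continuous and monotone and $\|F'\|\ge\rho>0$ on $\mathcal J$. We apply it to $F(t)=\beta t^2+ht/r$. Since $|2\beta t|\le1/(4r)$ on $\mathcal J$, we may take $\rho=|h|/(2r)$ when $h\ne0$, and $\rho=X|\beta|$ when $h=0$ and $\beta\ne0$. Using also the trivial bound for $h=0$, we find that the sum in the lemma is
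\[
  \ll r^{-1/2}\min\big(Y,(X|\beta|)^{-1}\big)+r^{1/2}\log 2r. \qedhere
\]
\end{proof}

The next lemma is the heart of the proof. It uses no information about the primes.

\begin{lemma}\label{lem3.2}
Let $\delta\ge\delta_0$, where $\delta_0=x^{1/4}H^{-1/2}L^2$. Then the set $\mathcal E=\{\alpha\in\mathbb T:|f(\alpha)|>\delta H\}$ has measure $\lambda\ll\delta^{-9/2}N^{-1}L^c$.
\end{lemma}

\begin{proof}
Assume that $\lambda>0$. Put $\omega=\bar f/|f|$ on $\mathcal E$, and let $K(\gamma)=\sum_{m\in\mathcal I}\e(\gamma m^2)$. By Cauchy's inequality,
\[
  (\delta H\lambda)^2\le\bigg|\int_{\mathcal E}\omega(\alpha)f(\alpha)\,d\alpha\bigg|^2
  \ll HL^2\sum_{m\in\mathcal I}\bigg|\int_{\mathcal E}\omega(\alpha)\e(\alpha m^2)\,d\alpha\bigg|^2
  \le HL^2\iint_{\mathcal E^2}|K(\alpha-\beta)|\,d\alpha\,d\beta.
\]
A second application of Cauchy's inequality gives
\begin{equation}\label{eq3.1}
  \delta^4H^2\lambda^2\ll L^4\iint_{\mathcal E^2}|K(\alpha-\beta)|^2\,d\alpha\,d\beta.
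\end{equation}
Lemma \ref{lem3.1}, with $X=x/2$ and $Y=H$, shows that
\begin{equation}\label{eq3.2}
  |K(\gamma)|^2\ll H^2\Phi(\gamma)+xL^2,\qquad\text{where}\quad
  \Phi(\gamma)=\sum_{r\le16x}\frac1r\sum_{b\in\mathbb Z}\frac1{1+N^2(\gamma-b/r)^2}.
\end{equation}
The Fourier transform of $(1+N^2t^2)^{-1}$ is $\pi N^{-1}\exp(-2\pi|\xi|/N)$, so Poisson summation in $b$ yields
\[
  \Phi(\gamma)=\frac\pi N\sum_{h\in\mathbb Z}\tau^*(h)\exp(-2\pi|h|/N)\,\e(h\gamma),\qquad
  \tau^*(h)=\#\{1\le r\le16x:r\mid h\}.
\]
Here $\tau^*(0)\le16x$, and $\tau^*(h)\le\tau(|h|)$ for $h\ne0$.

Let $y_h=\big|\int_{\mathcal E}\e(h\alpha)\,d\alpha\big|$. Then $y_h\le\lambda$, and $\sum_hy_h^2=\lambda$ by Parseval's identity, so that $\sum_hy_h^{9/4}\le\lambda^{5/4}$. H\"older's inequality and the elementary bound $\sum_{h\le t}\tau(h)^9\ll t(\log2t)^{511}$ now give
\begin{align*}
  N\iint_{\mathcal E^2}\Phi(\alpha-\beta)\,d\alpha\,d\beta
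  &\ll x\lambda^2+\sum_{h\ge1}\tau(h)\exp(-2\pi h/N)\,y_h^2\\
  &\ll x\lambda^2+(NL^{511})^{1/9}\big(\lambda^{5/4}\big)^{8/9}.
\end{align*}
We insert this and \eqref{eq3.2} into \eqref{eq3.1} and divide by $H^2\lambda^2$. As $x/N\le xH^{-2}$, the result is
\[
  \delta^4\ll xH^{-2}L^6+(N\lambda)^{-8/9}L^c.
\]
The first term on the right equals $\delta_0^4L^{-2}$, so it can be absorbed into the left side. The lemma follows.
\end{proof}

We can now prove \eqref{eq2.1}. The equation $m_1^2-m_2^2=m_3^2-m_4^2$ has $O(H^2x^\eps)$ solutions with $m_j\in\mathcal I$. Indeed, $m_1=m_2$ forces $m_3=m_4$, and any other pair $m_1,m_2$ leaves $O(x^\eps)$ choices for $m_3,m_4$ by the divisor bound. Thus $\int_{\mathbb T}|f|^4\ll H^2x^\eps$, and the points with $|f|\le\delta_0H$ contribute
\[
  \ll\delta_0H\cdot H^2x^\eps\ll x^{1/4+2\eps}H^{5/2}
\]
to the integral in \eqref{eq2.1}. The rest of $\mathfrak m$ is covered by the sets on which $\delta H<|f|\le2\delta H$, where $\delta=2^j\delta_0<\Delta$ and $j\ge0$. By Lemma \ref{lem3.2}, such a set contributes
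\[
  \ll(\delta H)^5\delta^{-9/2}N^{-1}L^c=\delta^{1/2}H^4x^{-1}L^c.
\]
Summing over $j$, we obtain \eqref{eq2.1}.

\section{Exponential sum estimates}\label{sec4}

\subsection{Small denominators}

We quote the Siegel--Walfisz theorem for short intervals in the following form. It is contained, for example, in the theorem of Perelli, Pintz and Salerno \cite{PePiSa84}, which allows any exponent above $3/5$ in place of $2/3$.

\begin{lemma}\label{lem4.1}
Fix $A>0$. If $q\le L^A$, $(h,q)=1$, and $\mathcal J\subset[x/2,2x]$ is an interval of length $|\mathcal J|\le x^{2/3}$, then
\[
  \sum_{\substack{p\in\mathcal J\\p\equiv h\ (\mathrm{mod}\ q)}}\log p=\frac{|\mathcal J|}{\phi(q)}+O\big(x^{2/3}L^{-A}\big).
\]
\end{lemma}

This determines $f$ on arcs that are wider than those of $\mathfrak M$. Define
\[
  w(\beta)=\frac1{2x}\int_{x^2-2N}^{x^2+2N}\e(\beta y)\,dy=2H\,\e(\beta x^2)\,\frac{\sin4\pi N\beta}{4\pi N\beta}.
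\]

\begin{lemma}\label{lem4.2}
If $q\le P$, $(a,q)=1$ and $|\beta|\le PH^{-2}$, then
\[
  f(a/q+\beta)=\phi(q)^{-1}S(q,a)w(\beta)+O\big(HP^{-4}\big).
\]
\end{lemma}

\begin{proof}
Cut $\mathcal I$ into $O(Hx^{-2/3})$ intervals of length at most $x^{2/3}$. On each of them $\e(\beta t^2)$ varies by $O(Px^{5/3}H^{-2})$, which is $O(P^{-4})$ because $\theta>5/6$. Sorting the primes in each interval into classes modulo $q$ and applying Lemma \ref{lem4.1} with $5B$ in place of $A$, we get
\[
  f(a/q+\beta)=\phi(q)^{-1}S(q,a)\int_{\mathcal I}\e(\beta t^2)\,dt+O\big(HP^{-4}\big).
\]
Inserting the factor $t/x=1+O(H/x)$ and substituting $y=t^2$, we see that the integral is $w(\beta)+O(H^2/x)$. This error is also $O(HP^{-4})$, because $\theta<1$.
\end{proof}

\subsection{The pointwise bound on the minor arcs}

\begin{lemma}\label{lem4.3}
The bound \eqref{eq2.2} holds.
\end{lemma}

\begin{proof}
Let $\alpha\in\mathfrak m$. By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le H^2/P$ and $|\beta|\le P/(qH^2)$. If $q\le P$, then $|\beta|>P/N$, and Lemma \ref{lem4.2} gives $f(\alpha)\ll H/P$. We may therefore assume that
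\begin{equation}\label{eq4.1}
  P<q\le H^2/P,\qquad|\alpha-a/q|\le q^{-2}.
\end{equation}

Let $z=x^{1/3}$. With subscripts denoting truncation, Vaughan's identity reads
\[
  \Lambda_{>z}=\mu_{\le z}*\log-(\mu_{\le z}*\Lambda_{\le z})*1+\mu_{>z}*(\Lambda_{>z}*1).
\]
Hence, apart from an error $O(x^{1/2}L)$ due to prime powers, $f(\alpha)$ is a sum of $O(L)$ expressions
\[
  \Sigma=\sum_{u\sim U}\sum_{uv\in\mathcal I}\xi_u\eta_v\,\e(\alpha u^2v^2),\qquad
  1\le U\le2x^{2/3},\quad\xi_u,\eta_v\ll L.
\]
When $U\le z/2$, the third convolution does not occur, so $\eta_v$ is identically $1$ or identically $\log v$. Put $T=P^{1/8}$. It suffices to show that $\Sigma\ll HL^3T^{-1/2}$.

Set $X=x/(3U)$ and $Y=H/U$. For each $u\sim U$, the variable $v$ runs over an interval in $[X,4X]$ of length at most $2Y$. Call a positive integer $d$ \emph{bad} if
\[
  \|rd\alpha\|\le T^2U^2/N\quad\text{for some integer $r$ with }1\le r\le T^2.
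\]
For any interval $\mathcal J\subset[X,4X]$ of length at most $2Y$, we claim that
\begin{equation}\label{eq4.2}
  \sum_{v\in\mathcal J}\e(\alpha dv^2)\ll Y/T\qquad\text{unless $d$ is bad}.
\end{equation}
To see this, apply Lemma \ref{lem3.1} with $\gamma=d\alpha$. The second term there is $\ll Yx^{5/6}L/H\ll Y/T$. The first is at most $Y/T$ if $r>T^2$. If $r\le T^2$ and $d$ is not bad, then $XY|\gamma-b/r|\ge T^2/(3r)$, and the first term is at most $3Yr^{1/2}T^{-2}\le3Y/T$. This proves \eqref{eq4.2}. For bad $d$ we use the trivial bound $O(Y)$.

\smallskip
\emph{Case 1: $U\le z/2$.} We show that $u^2$ is bad for at most $2U/T$ values of $u\sim U$. Each such $u$ gives a fraction $b/(ru^2)$, with $r\le T^2$, that lies within $T^2/N$ of $\alpha$. The denominators are at most $T^2x^{2/3}$, and $2T^2/N<(T^2x^{2/3})^{-2}$, so all these fractions are equal. Let $q'$ be their denominator in lowest terms. Then $q'>P=T^8$, because $\alpha\in\mathfrak m$, and $q'\mid ru^2$. For a given $r$, the solutions $u$ of $q'\mid ru^2$ are the multiples of one integer, which is at least $(q'/r)^{1/2}>T^3$. So there are at most $T^2\cdot2U/T^3$ values of $u$ in all, as claimed. By \eqref{eq4.2} and partial summation,
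\[
  \Sigma\ll L^2UY/T=HL^2/T.
\]

\smallskip
\emph{Case 2: $z/2<U\le2x^{2/3}$.} Cauchy's inequality in $v$ gives
\[
  |\Sigma|^2\ll XL^4\sum_{u_1,u_2\sim U}\bigg|\sum_{v:\ u_1v,\,u_2v\in\mathcal I}\e\big(\alpha(u_1^2-u_2^2)v^2\big)\bigg|.
\]
The inner sum is empty unless $|u_1-u_2|\le2H/X$. In that case $d=|u_1^2-u_2^2|$ is at most $D=24U^2H/x$. Each $d\ge1$ arises from $O(\tau(d))$ pairs $u_1,u_2$, so by \eqref{eq4.2},
\begin{equation}\label{eq4.3}
  |\Sigma|^2\ll XYL^4\bigg(U+\frac1T\sum_{d\le D}\tau(d)+\sum_{\substack{d\le D\\d\text{ bad}}}\tau(d)\bigg).
\end{equation}

Let $W$ be the number of bad $d\le D$. Each of them gives an integer $k=rd\le T^2D$ with $\|k\alpha\|\le T^2U^2/N$, and each $k$ arises at most $T^2$ times. As $k$ runs over $q$ consecutive integers, the points $k\alpha$ lie, by \eqref{eq4.1}, within $1/q$ of the $q$ points of a translate of $q^{-1}\mathbb Z/\mathbb Z$, one for each. So $O(1+qT^2U^2/N)$ of these $k$ satisfy the inequality, and
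\[
  W\ll T^2\Big(1+\frac{T^2D}q\Big)\Big(1+\frac{qT^2U^2}N\Big)
  \ll T^6D\Big(\frac1D+\frac1q+\frac q{H^2}+\frac{U^2}N\Big)\ll\frac{T^6D}P=\frac D{T^2}.
\]
Here we used \eqref{eq4.1} and the bounds $D\gg x^{1/2}$ and $U^2/N\ll x^{-1/2}$. By Cauchy's inequality, the last sum in \eqref{eq4.3} is $\ll(WDL^3)^{1/2}\ll DL^2/T$. The other two terms in the bracket obey the same bound, since $U/D\ll x^{-1/6}$. Finally $XYD=8H^2$, and therefore $|\Sigma|^2\ll H^2L^6/T$.
\end{proof}

\section{Proof of Theorem \ref{thm2}: The major arcs}\label{sec5}

We first recall why the singular series converges. By the Chinese remainder theorem, $A(n;q)$ is multiplicative in $q$. Suppose that $p\nmid a$. For odd $p$ and $k\ge2$, averaging over the shifts $h\mapsto h+jp^{k-1}$, $1\le j\le p$, shows that $S(p^k,a)=0$. For $k\ge4$, the shift $h\mapsto h+2^{k-2}$ changes the sign of every term of $S(2^k,a)$, so this sum vanishes too. Since $|S(p,a)|\le p^{1/2}+1$, we have, uniformly in $n$,
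\begin{equation}\label{eq5.1}
  A(n;p)\ll p^{-3/2},\qquad A(n;q)\ll q^{-3/2+\eps}.
\end{equation}

Lemma \ref{lem4.2} applies throughout $\mathfrak M$, which has measure $O(P^3/N)$. As $n=5x^2$, the phase of $w(\beta)^5$ cancels $\e(-\beta n)$, and we obtain
\[
  \int_{\mathfrak M}f(\alpha)^5\e(-\alpha n)\,d\alpha
  =\sum_{q\le P}A(n;q)\cdot\frac{(2H)^5}{4\pi N}\int_{-4\pi P}^{4\pi P}\Big(\frac{\sin t}t\Big)^5dt+O\Big(\frac{H^5}{NP}\Big).
\]
By \eqref{eq5.1}, the sum over $q$ is $\mathfrak S(n)+O(P^{-1/3})$, and $\mathfrak S(n)\ll1$. The integral is $115\pi/192+O(P^{-4})$. Since $H^5/N=H^4/x$, this proves \eqref{eq2.3} and completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec6}

We may assume that $\eps<1/12$. Take $\theta=5/6+2\eps$ in Theorem \ref{thm2}, so that $x^\theta\le n^{5/12+\eps}$. It remains to check the classical fact that $\mathfrak S(n)\gg1$ for $n\equiv5\pmod{24}$.

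Put $q_2=8$, and $q_p=p$ for odd $p$. Let $M_p$ count the solutions of $h_1^2+\dots+h_5^2\equiv n\pmod{q_p}$ in reduced residues. By the first paragraph of Section \ref{sec5} and orthogonality,
\[
  \mathfrak S(n)=\prod_p\sigma_p,\qquad\sigma_p=\sum_{q\mid q_p}A(n;q)=q_p\,\phi(q_p)^{-5}M_p.
\]
As $\sigma_p=1+O(p^{-3/2})$ uniformly in $n$, it is enough to show that $M_p\ge1$ for every $p$. For $p=2$ and $p=3$, take all $h_j=1$. For $p\ge5$ there are $(p-1)/2$ nonzero squares modulo $p$. By the Cauchy--Davenport theorem, the sums of five of them fill at least $\min\big(p,\frac52(p-1)-4\big)=p$ classes. \qed

\section{Final remarks}\label{sec7}

\begin{enumerate}
\item The condition $\theta>5/6$ matters most in \eqref{eq2.1}. The fourth moment disposes of the values $|f|\le H^2x^{-1-\eps}$, and Lemma \ref{lem3.2} of the values $|f|>x^{1/4}H^{1/2}L^2$. The two ranges overlap exactly when $\theta>5/6$. In Section \ref{sec4} the condition is only a convenience, in view of \cite[Theorem~1.1]{MaSh21}.
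\item Kumchev and Li reach their five squares theorem through a power-saving bound for the exceptional set for four almost equal squares of primes \cite[Theorem~2]{KuLi12}. The argument above bypasses that bound. It does not reprove it, nor their other exceptional set estimates.
\end{enumerate}

\end{document}
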